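\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\rd}{{\rm d}}
\newcommand{\rT}{{\rm T}}
\newcommand{\id}{{\rm id}}
\newcommand{\im}{{\rm im\,}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\ov}{\overline}
\newcommand{\less}{\smallsetminus}
\newcommand{\er}{\hfill$\Diamond$}
\newcommand{\MS}{\medskip}
\newcommand{\NI}{\noindent}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
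\numberwithin{equation}{subsection}
\renewcommand{\theenumi}{\roman{enumi}}

\title[A global chart for smooth Kuranishi atlases]{A global chart for smooth Kuranishi atlases with trivial isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDuff and Wehrheim showed that an oriented, additive weak Kuranishi atlas with trivial isotropy has a virtual moduli cycle and a virtual fundamental class, both invariant under cobordism. We give a short proof of this theorem.

One explicit equation, with a free real parameter for each basic chart, turns all charts into manifolds of the same dimension and all coordinate changes into open embeddings. These glue to a single chart, to which Sard's theorem applies. The proof uses no tame shrinkings, reductions, compatible collars or inductive perturbations, and it does not need additivity. We also check that the resulting invariants are those of McDuff and Wehrheim.
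\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Kuranishi atlas presents a compact space $X$ locally as the zero set of smooth maps $s_I:U_I\to E_I$ from manifolds to vector spaces. When one chart covers $X$, the zero set of a generic perturbation is a closed manifold, unique up to cobordism. The regularization theorem of McDuff and Wehrheim \cite[Theorem~B]{MW} extends this to general atlases. The difficulty is that the domains $U_I$ have different dimensions and that the cocycle condition holds only where both of its sides are defined. The proof in \cite{MW,MW:top} therefore refines the atlas to a tame one, metrizes its realization, passes to a reduction, and builds perturbations by a double induction. Each step is then repeated for cobordisms.

The purpose of this paper is to replace these steps by a direct reduction to the case of one chart. This proves the regularization theorem in the following form, which is slightly stronger than the original: additivity is not assumed, and the coefficients are integers.

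\MS
\NI{\bf Theorem A.}\,\,{\it To every oriented weak Kuranishi atlas $\Kk$ of dimension $d$ with trivial isotropy on a compact metrizable space $X$ one can associate
\begin{itemize}
\item a {\bf virtual moduli cycle (VMC)}, which is a cobordism class of closed, oriented, smooth $d$-manifolds, and
\item a {\bf virtual fundamental class (VFC)} $[X]^{\vir}_\Kk\in\check H_d(X;\Z)$ in \v{C}ech homology.
\end{itemize}
If $\Kk$ is an oriented weak Kuranishi cobordism on $Y$, then its two ends have the same VMC, and their VFCs have the same image in $\check H_d(Y;\Z)$. In particular, oriented concordant atlases on $X$ have the same VFC.}
\MS

The idea is as follows. Suppose that there are $N$ basic charts. We introduce unknowns $t=(t_i)\in\R^N$ and $e=(e_i)\in\bigoplus_i E_i$, fix a smooth function $\chi$ that is positive on $(0,\infty)$ and zero elsewhere, and consider in the chart $U_J$ the equation
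$$
s_J(x)\;=\;{\textstyle\sum_{i\in J}}\,\chi(t_i)\,e_i ,
\qquad\text{where }\ \max_i t_i>0\ \text{ and }\ t_i<0\ \text{ for } i\notin J .
$$
Near $e=0$ its solutions form a manifold whose dimension does not depend on $J$. The $i$-th term is switched off on the {\it open} set $t_i<0$, so the coordinate changes induce open embeddings between these manifolds. A compactness argument glues them to a manifold $M$, in which $\{e=0\}$ is an open subset of $X\times\R^N$. A partition of unity on $X$ embeds $X$ in this subset as a graph $t=\tau(p)$. After extending $\tau$ continuously over $M$, we obtain $X$ as the zero set of the single map $(t-\tau,e)$. Thus nothing ever has to be extended compatibly from one domain $U_I$ to another.

The classes obtained in this way are the expected ones.

\MS
\NI{\bf Theorem B.}\,\,{\it If $\Kk$ is additive, then its VMC, and the image of its VFC in $\check H_d(X;\Q)$, coincide with those constructed in \cite{MW}.}
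\MS

\NI{\bf Scope:}
Theorem~A contains Theorem~B of \cite{MW}, together with the invariance properties stated in \cite[Theorems~8.2.2, 8.2.5]{MW}. Its proof uses only the definitions of \cite{MW} and textbook topology. The existence of tame shrinkings and adapted perturbations is bypassed rather than reproved. Results of \cite{MW} are quoted only in the proof of Theorem~B, where they are needed to say what the classes of \cite{MW} are. We do not treat isotropy, or the construction of atlases on moduli spaces.

\MS
\NI{\bf Organization:}
Section~\ref{s:def} recalls the definitions and the classical case of one chart. Section~\ref{s:global} constructs the global chart, and \S\ref{ss:inv} completes the proof of Theorem~A. Theorem~B is proven in \S\ref{ss:comp}, on which nothing else depends.

\subsection{Background and relation to other approaches}

Regularization by local finite dimensional reductions goes back to Fukaya and Ono \cite{FO}. The work closest to ours is that of McDuff \cite{Mc}, who also converts an atlas into a single chart. She uses Pardon's deformation to the normal cone \cite{P}, in which the obstruction vectors are weighted by a point of a simplex. The idea of weighting them by auxiliary parameters is taken from these two papers. The construction in \cite{Mc} covers topological atlases with isotropy. However, it starts from a preshrunk tame atlas and a reduction, so it relies on \cite{MW:top}, and it requires a system of compatible collars for the manifolds lying over the simplices. Pardon works instead with homotopy sheaves of chain complexes, and obtains a homology class rather than a cobordism class. What is new here is to replace the simplex by open subsets of $\R^N$ and the linear weights by $\chi(t_i)$, and to remove the extra dimensions at the very end by a continuous equation. This is what makes tameness, reductions and collars unnecessary.

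When $X$ lies in an ambient space of maps, one can weight the obstruction spaces by cutoff functions on that space; see Siebert \cite{Si} and the discussion of polyfolds in \cite{Mc}. An abstract atlas has no such functions, and our parameters $t_i$ stand in for them. Global charts for Gromov--Witten spaces have been constructed geometrically in \cite{AMS}. Another route to global charts and cobordism classes is to turn the atlas into a Kuranishi space in the sense of Joyce \cite{J1} and then apply the theory of derived manifolds \cite{Sp,J2}. Finally, our gluing argument in \S\ref{ss:glue} is a variant of the shrinking lemma of Fukaya, Oh, Ohta and Ono \cite{FOOO}; see also \cite{Y}. Like theirs, it first truncates the gluing relation to a compact set and then shrinks. We prove it in full.

\section{Kuranishi atlases and single charts}\label{s:def}

All manifolds are smooth, Hausdorff and second countable, all vector spaces are real and finite dimensional, and all isotropy is trivial.

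\subsection{Atlases, orientations and cobordisms}\label{ss:atlas}

We begin by collecting the definitions of \cite[\S5, \S6.1]{MW}.

\begin{defn}
A {\bf weak Kuranishi atlas} $\Kk$ of dimension $d$ on a compact metrizable space $X$ consists of an open cover $X=F_1\cup\dots\cup F_N$ and the following data, indexed by the set $\Ii$ of nonempty $I\subset\{1,\dots,N\}$ with $F_I:=\bigcap_{i\in I}F_i\neq\emptyset$.

For each $I\in\Ii$ there is a {\bf chart}: a vector space $E_I$, a manifold $U_I$ of dimension $d+\dim E_I$, a smooth map $s_I:U_I\to E_I$, and a homeomorphism $\psi_I:s_I^{-1}(0)\to F_I$.

For $I\subset J$ in $\Ii$ there is a {\bf coordinate change}, equal to the identity if $I=J$: an open set $U_{IJ}\subset U_I$, a smooth embedding $\phi_{IJ}:U_{IJ}\to U_J$, and a linear injection $\widehat\phi_{IJ}:E_I\to E_J$. These satisfy the following conditions.
\begin{itemize}
\item[(K1)] $s_J\circ\phi_{IJ}=\widehat\phi_{IJ}\circ s_I$. Moreover $U_{IJ}\cap s_I^{-1}(0)=\psi_I^{-1}(F_J)$, and $\phi_{IJ}=\psi_J^{-1}\circ\psi_I$ on this set.
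\item[(K2)] At each $x\in U_{IJ}$, the maps $\rd_x\phi_{IJ}$ and $\widehat\phi_{IJ}$ identify the kernel and cokernel of $\rd_xs_I$ with those of $\rd_{\phi_{IJ}(x)}s_J$.
\item[(K3)] For $I\subset J\subset K$ we have $\widehat\phi_{JK}\circ\widehat\phi_{IJ}=\widehat\phi_{IK}$, and $\phi_{JK}\circ\phi_{IJ}=\phi_{IK}$ wherever both sides are defined.
\end{itemize}
Writing $i$ for $\{i\}$, the atlas is {\bf additive} if $E_I=\bigoplus_{i\in I}\widehat\phi_{iI}(E_i)$ for all $I$.
\end{defn}

In view of (K3) we write $\widehat\phi_{IJ}$ and $\rd\phi_{IJ}$ as inclusions. By (K2),
\begin{equation}\label{eq:surj}
E_J\;=\;\im\rd s_J+E_I\qquad\text{at every point of }\im\phi_{IJ}.
\end{equation}
Counting dimensions, we see that $\rd s_J$ induces an isomorphism $\rT U_J/\rT U_I\to E_J/E_I$.

An {\bf orientation of a pair} $(A,B)$ of vector spaces is an orientation of the line $\Lambda^{\max}A\otimes(\Lambda^{\max}B)^*$. It declares each pair $(a;b)$ of ordered bases to be positive or negative. All orientations below come from one rule. Let $A'\subset A$ and $B'\subset B$, and let $L:A\to B$ be a linear map that sends $A'$ into $B'$ and induces an isomorphism $A/A'\to B/B'$. Orientations of $(A',B')$ and $(A,B)$ {\bf correspond via $L$} if
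\begin{equation}\label{eq:rule}
(a';\,b')\ \text{ is positive}\quad\Longleftrightarrow\quad(a',c\,;\ b',Lc)\ \text{ is positive},
\end{equation}
where $c$ is any lift of a basis of $A/A'$. This depends only on the induced isomorphism. Two successive applications of the rule amount to a single one. Their order does not matter, because exchanging two appended blocks permutes both lists in the same way.

\begin{defn}\label{def:or}
An {\bf orientation} of $\Kk$ consists of orientations of the pairs $(\rT_xU_I,E_I)$, continuous in $x\in U_I$, which correspond via $\rd s_J$ under each coordinate change $\phi_{IJ}$.
\end{defn}

\begin{rmk}\rm
In \cite[\S8.1]{MW} an orientation is a nowhere vanishing section of the determinant bundles of the maps $\rd s_I$ that is compatible with the isomorphisms in (K2). This gives an orientation in the above sense. Indeed, if $C\subset E_I$ is a complement of $\im\rd_xs_I$, then the section orients $(\ker\rd_xs_I,C)$, and hence orients $(\rT_xU_I,E_I)$ via $\rd_xs_I$. The result is continuous in $x$, since this identification is one of the trivializations that define the determinant bundle, namely the one that stabilizes by all of $E_I$. By (K2), the same oriented pair $(\ker\rd_xs_I,C)$ serves for $s_J$ at $\phi_{IJ}(x)$. Passing from it to $(\rT U_J,E_J)$ in two steps gives the required compatibility.
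\er
\end{rmk}

Next we recall cobordisms from \cite[\S6.2]{MW}. Let $Y$ be a compact metrizable space with two disjoint, closed, collared subsets $\p^0Y,\p^1Y$. A {\bf weak Kuranishi cobordism} is a weak atlas $\Kk$ of dimension $d+1$ on $Y$ whose domains have boundary $\p U_I=\p^0U_I\sqcup\p^1U_I$, with collars $[0,\delta)\times\p^0U_I$ and $(1-\delta,1]\times\p^1U_I$. On these collars the maps $s_I$, $\psi_I$, $\phi_{IJ}$ and the sets $U_{IJ}$ are the products of an interval with those of a weak atlas $\p^\al\Kk$ on $\p^\al Y$, for $\al=0,1$. This atlas has the cover $F_i\cap\p^\al Y$, the domains $\p^\al U_I$, and the same spaces $E_I$. Here $\p^\al U_I$ is empty exactly when $F_I\cap\p^\al Y$ is.

An orientation of $\Kk$ induces one of $\p^\al\Kk$: the bases $(v;b)$ are positive if $(\p_r,v;b)$ are, where $r$ is the collar coordinate. This commutes with \eqref{eq:rule}, which appends vectors on the right. The oriented atlases $\p^0\Kk$ and $\p^1\Kk$ are called {\bf oriented cobordant}, and {\bf oriented concordant} if $Y=[0,1]\times X$.

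\subsection{Regularization in a single chart}\label{ss:single}

This subsection is classical.

\begin{defn}
A {\bf global chart} of dimension $d$ for a compact space $X$ consists of a vector space $W$, a manifold $M$ of dimension $d+\dim W$, a continuous orientation of the pairs $(\rT M,W)$, a continuous map $\si:M\to W$, and a homeomorphism $\si^{-1}(0)\cong X$.
\end{defn}

Call a continuous map to $W$ {\bf regular} if it is smooth near its zeros and transverse to $0$. We use two standard facts.
\begin{itemize}
\item[(T)] A continuous map with compact zero set from a manifold with boundary to $W$ can be changed on a compact set so that both it and its restriction to the boundary are regular. If that restriction is already regular, it need not be changed. This is smooth approximation combined with the relative transversality theorem; see \cite[Chapters~2,~3]{H} and \cite[\S2.3]{GP}.
\item[(C)] For a compact subset $X$ of a manifold with boundary there is a natural isomorphism $\check H_d(X;\Z)\cong\varprojlim H_d(O;\Z)$, where $O$ runs over the open neighbourhoods of $X$. This is the continuity of \v{C}ech homology \cite[Chapter~X]{ES}, applied to the compact triangulable neighbourhoods of $X$.
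\end{itemize}

Given a global chart and an open set $O\supset X$, a {\bf regularization over $O$} is a regular map $\si':O\to W$ that is joined to $\si|_O$ by a homotopy $[0,1]\times O\to W$ with compact zero set. Its zero set $Z$ is a closed $d$-manifold, which we orient so that $(\rT Z,0)$ corresponds to $(\rT M,W)$ via $\rd\si'$.

By (T) there are regularizations that differ from $\si$ only on a compact subset of $O$, and these extend by $\si$ to regularizations over every larger open set. Applying (T) to a homotopy shows that the zero sets of any two regularizations over $O$ are oriented cobordant within $[0,1]\times O$. So the cobordism class of $Z$ is independent of $\si'$ and $O$, and by (C) the classes $[Z]\in H_d(O;\Z)$ define an element of $\check H_d(X;\Z)$. We call these two classes the {\bf invariants} of the chart. They do not change if $M$ is replaced by an open neighbourhood of $X$.

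\begin{lemma}\label{le:single}
\begin{enumerate}
\item Let $(M,\si)$ be a global chart of dimension $d+1$ for $Y$, except that $M$ has boundary $\p^0M\sqcup\p^1M$. Orient the charts $(\p^\al M,\si)$ as in \S\ref{ss:atlas}. Then they define the same cobordism class, and their \v{C}ech classes have the same image in $\check H_d(Y;\Z)$.
\item The invariants are unchanged by a homotopy of $\si$ whose zero set is homeomorphic to $[0,1]\times X$, by a map extending the given identifications at the two ends.
\item Suppose that $\si=(\si_1,\si_2):M\to W_1\oplus W_2$, where $\si_2$ is smooth and transverse to~$0$. Then the chart $\si_1:M'=\si_2^{-1}(0)\to W_1$, oriented via $\rd\si_2$, has the same invariants as $(M,\si)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply (T) on any open $O\supset Y$. The new zero set is a compact oriented cobordism in $O$ between the zero sets of regularizations of the two ends. Now use (C).

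Part (ii) follows from (i) for $[0,1]\times M$, because the two inclusions $X\to[0,1]\times X$ induce the same isomorphism in \v{C}ech homology.

For (iii), let $O\supset X$ be open, and let $\si_1'$ be a regularization of $\si_1$ over $O\cap M'$ that differs from $\si_1$ on a compact set. Using a tubular neighbourhood and Tietze's theorem, extend $\si_1'$ to a continuous map on $O$ that is smooth near its zeros in $M'$. The linear homotopy shows that $(\si_1',\si_2)$ is a regularization of $\si$ over $O$, and it has the same oriented zero set.
\end{proof}

\section{Construction of a global chart}\label{s:global}

Fix an oriented weak Kuranishi atlas $\Kk$ of dimension $d$ on $X$. It will be convenient to allow {\bf idle indices} $i$, for which $F_i=\emptyset$ and only a vector space $E_i$ is given. They belong to no $I\in\Ii$.

\subsection{Thickened charts}\label{ss:thick}

Let $\chi(u)=\exp(-1/u)$ for $u>0$ and $\chi(u)=0$ for $u\le0$. We write $(t,e)$ for the points of
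$$
W:=\R^N\oplus E,\qquad\text{where } E:=E_1\oplus\dots\oplus E_N\ \text{ is the external direct sum}.
$$
For $J\subset\{1,\dots,N\}$ define the open set
$$
T_J:=\bigl\{t\in\R^N\ \big|\ \max\nolimits_i t_i>0,\ \ t_i<0\text{ for all } i\notin J\bigr\}.
$$
Note that $T_J\cap T_K=T_{J\cap K}$ and $T_\emptyset=\emptyset$. The sets $\Om_J:=F_J\times T_J$ for $J\in\Ii$ form an open cover of
$$
\Om:=\bigl\{(p,t)\in X\times\R^N\ \big|\ \max\nolimits_i t_i>0,\ \ t_i<0\text{ whenever } p\notin F_i\bigr\},
$$
since a point $(p,t)\in\Om$ lies in $\Om_J$ for $J=\{i\,|\,t_i\ge0\}$.

\begin{defn}
For $J\in\Ii$ let
$$
G_J:U_J\times T_J\times E\to E_J,\qquad G_J(x,t,e):=s_J(x)-{\textstyle\sum_{i\in J}}\,\chi(t_i)\,e_i .
$$
The {\bf thickened chart} $M_J$ is the open subset of $G_J^{-1}(0)$ on which $\rd G_J$ is surjective.
\end{defn}

Each $M_J$ is a manifold of dimension $d+\dim W$. To orient $(\rT M_J,W)$, we pass from $(\rT U_J,E_J)$ to $(\rT U_J\oplus W,E_J\oplus W)$ via $\id_W$, and from there back to $(\rT M_J,W)$ via $\rd G_J$.

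\begin{lemma}\label{le:thick}
\begin{enumerate}
\item The map $\psi(x,t,0):=(\psi_J(x),t)$ is a homeomorphism from $M_J\cap\{e=0\}$ onto $\Om_J$.
\item For $I\subset J$, the map $g_{IJ}:=\phi_{IJ}\times\id_W$ is an orientation preserving diffeomorphism from $M_I\cap(U_{IJ}\times W)$ onto an open subset of $M_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zeros of $G_J$ with $e=0$ are the points $(x,t,0)$ with $s_J(x)=0$ and $t\in T_J$. For (i) we must show that they lie in $M_J$. Some $i\in J$ has $t_i>0$, so the image of $\rd G_J$ contains both $\im\rd_xs_J$ and $E_i$. Since $x\in\im\phi_{iJ}$ by (K1), these span $E_J$ by \eqref{eq:surj}.

For (ii), note that $T_I\subset T_J$, and that $\chi(t_i)=0$ for $t\in T_I$ and $i\notin I$. Hence
$$
G_J\circ(\phi_{IJ}\times\id_W)=G_I\qquad\text{on } U_{IJ}\times T_I\times E .
$$
So at the image of a point of $M_I$, the map $G_J$ vanishes and the image of $\rd G_J$ contains $E_I+\im\rd s_J=E_J$. Thus $g_{IJ}$ maps into $M_J$. It is an injective immersion between manifolds of equal dimension, hence an open embedding.

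Moreover, $\rd G_J$ and $\rd s_J$ induce the same isomorphism $\rT U_J/\rT U_I\to E_J/E_I$. So by Definition~\ref{def:or}, the orientations of $(\rT U_I\oplus W,E_I\oplus W)$ and $(\rT U_J\oplus W,E_J\oplus W)$ correspond via $\rd G_J$. It follows that the orientations of $(\rT M_I,W)$ and $(\rT M_J,W)$ both correspond via $\rd G_J$ to that of $(\rT U_J\oplus W,E_J\oplus W)$, so they agree.
\end{proof}

For arbitrary $J,K\in\Ii$ we now put
$$
g_{JK}:=g_{IK}\circ g_{IJ}^{-1},\qquad I:=J\cap K,
$$
on its natural domain, and let $g_{JK}$ be the empty map if $J\cap K=\emptyset$. This agrees with the previous definition when $J\subset K$. Let $\Mm:=\bigsqcup_{J\in\Ii}M_J$, let $\Mm_0\subset\Mm$ be the closed subset $\{e=0\}$, and let $R\subset\Mm\times\Mm$ be the union of the graphs of all $g_{JK}$. By Lemma~\ref{le:thick}~(i), the map $\psi:\Mm_0\to\Om$ is a surjective local homeomorphism.

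\begin{lemma}\label{le:R}
\begin{enumerate}
\item Each $g_{JK}$ is a diffeomorphism between open subsets of $M_J$ and $M_K$ that preserves $t$, $e$ and the orientation. Moreover $g_{JJ}=\id$ and $g_{KJ}=g_{JK}^{-1}$.
\item Two points $u,v\in\Mm_0$ satisfy $(u,v)\in R$ if and only if $\psi(u)=\psi(v)$.
\item If $u\in M_J\cap\Mm_0$ and $\psi(u)\in\Om_K\cap\Om_L$, then $g_{KL}\circ g_{JK}=g_{JL}$ on a neighbourhood of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{le:thick}~(ii). By (K1), on $\{e=0\}$ the map $g_{IJ}$ for $I\subset J$ commutes with $\psi$ and is defined exactly over $F_J\times T_I$. Hence $g_{JK}$ commutes with $\psi$ and is defined exactly over $(F_J\cap F_K)\times T_{J\cap K}=\Om_J\cap\Om_K$. This is (ii).

For (iii), put $H:=J\cap K\cap L$. Then $H\in\Ii$ and $\psi(u)\in\Om_H$, because $T_H=T_J\cap T_K\cap T_L$. We compute with germs at the points over $\psi(u)$, where all these maps are defined and invertible. For $I=J\cap K$, condition (K3) gives $g_{HJ}=g_{IJ}\circ g_{HI}$ and $g_{HK}=g_{IK}\circ g_{HI}$. So $g_{JK}=g_{HK}\circ g_{HJ}^{-1}$. The same formula holds for the pairs $K,L$ and $J,L$, and (iii) follows.
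\end{proof}

\subsection{Gluing and the Hausdorff property}\label{ss:glue}

The relation $R$ need not be transitive or closed. Both defects disappear if we truncate it to a compact set and then make $e$ small.

Choose a norm on $E$. For a precompact open set $P\subset\Mm$ put
$$
P_\eps:=\{u\in P\mid |e(u)|<\eps\},\qquad
R_P:=\bigl\{(u,v)\ \big|\ u,v\in\ov P\cap\Mm_0,\ \psi(u)=\psi(v)\bigr\}.
$$
The set $R_P$ is compact, because $\Om$ is Hausdorff, and it lies in $R$ by Lemma~\ref{le:R}~(ii). Since $R$ is a disjoint union of graphs, it is locally compact. So $R_P$ has a compact neighbourhood $D$ in $R$.

\begin{prop}\label{prop:glue}
For all sufficiently small $\eps>0$ the following holds.
\begin{enumerate}
\item The set $R_\eps:=D\cap(P_\eps\times P_\eps)$ is an equivalence relation on $P_\eps$. Any two choices of $D$ give the same relation once $\eps$ is small enough.
\item The quotient $M:=P_\eps/R_\eps$ is a manifold, covered by the open submanifolds $P_\eps\cap M_J$. The functions $t,e$ and the orientation descend to $M$, and $\psi$ identifies $\{e=0\}\subset M$ with the open subset $\psi(P\cap\Mm_0)$ of $\Om$.
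\end{enumerate}
\end{prop}

\begin{proof}
We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $e$ is a continuous $E$-valued function on a compact space, then every neighbourhood of $e^{-1}(0)$ contains $\{|e|<\eps\}$ for all small $\eps$.
\end{itemize}
Points related by $R$ have the same value of $e$, so $e$ is a function on $R$. Let $D^\circ$ be the interior of $D$ in $R$.

Let $D'\subset R$ be any compact set. By Lemma~\ref{le:R}~(ii), the zeros of $e$ on $D'\cap(\ov P\times\ov P)$ lie in $R_P\subset D^\circ$. So $(*)$ gives
$$
D'\cap(P_\eps\times P_\eps)\;\subset\;D^\circ\qquad\text{for all small }\eps .
$$
Taking $D'$ to be the diagonal of $\ov P$ shows that $R_\eps$ is reflexive. Taking the transpose of $D$ shows that it is symmetric. Taking $D'=D$ shows that it is open in $R$. Taking another choice of $D$, and then exchanging the two, shows that it is independent of $D$.

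For transitivity, consider the compact space of triples $(u,v,w)\in\ov P\times\ov P\times\ov P$ with $(u,v)\in D$ and $(v,w)\in D$. A triple with $e=0$, say in $M_J\times M_K\times M_L$, has $\psi(u)=\psi(v)=\psi(w)$. Hence $(u,w)\in R_P\subset D^\circ$. Every nearby triple $(u',v',w')$ has $w'=g_{KL}(g_{JK}(u'))=g_{JL}(u')$ by Lemma~\ref{le:R}~(iii). So $(u',w')$ is a point of $R$ near $(u,w)$, and therefore lies in $D$. By $(*)$, all triples with $|e|<\eps$ satisfy $(u,w)\in D$ when $\eps$ is small. This proves (i).

The two projections $R\to\Mm$ are open maps and $R_\eps$ is open in $R$, so the quotient map $P_\eps\to M$ is open. The relation $R_\eps$ is closed in $P_\eps\times P_\eps$, because $D$ is compact. Hence $M$ is Hausdorff. Since $g_{JJ}=\id$, each of the finitely many sets $P_\eps\cap M_J$ embeds as an open subset of $M$, and the transition maps between them are restrictions of the $g_{JK}$. Thus $M$ is a manifold to which $t$, $e$ and the orientation descend. Finally, two points of $P\cap\Mm_0$ are equivalent exactly when they have the same image under the continuous open map $\psi$. This gives the last claim.
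\end{proof}

We call any such $M$ a {\bf thickening} of $\Kk$, and call $\{e=0\}\subset M$, regarded as a subset of $\Om$, its {\bf footprint}.

\begin{lemma}\label{le:cofinal}
Every compact set $Q\subset\Om$ lies in the footprint of a thickening $M$. Given thickenings $M^0,M^1$, we can moreover choose $M$ so that an open neighbourhood of the footprint in each $M^\al$ is an open submanifold of $M$, compatibly with $t$, $e$, $\psi$ and the orientations.
\end{lemma}

\begin{proof}
Since $\psi:\Mm_0\to\Om$ is open and surjective, there is a precompact open $P\subset\Mm$ with $Q\subset\psi(P\cap\Mm_0)$. Enlarge $P$ to contain the sets $P^0,P^1$ that define $M^0,M^1$. A compact neighbourhood $D$ of $R_P$ is also one of $R_{P^\al}$. So by Proposition~\ref{prop:glue}~(i), for small $\eps$ the relation on $P_\eps$ restricts to the given relation on $P^\al_\eps$. The choice of norm is irrelevant here, since all norms on $E$ are equivalent.
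\end{proof}

\subsection{The global section}\label{ss:section}

Call a continuous map $\tau:X\to\R^N$ {\bf admissible} if its graph lies in $\Om$. This means that $\max_i\tau_i>0$ everywhere and that $\tau_i<0$ outside $F_i$. For example, if $(\lambda_i)$ is a partition of unity subordinate to $(F_i)$, then $\tau_i=\lambda_i-\frac1{2N}$ is admissible.

Choose an admissible $\tau$, and a thickening $M$ whose footprint contains its graph. The footprint is closed in $M$. So by Tietze's theorem the function $(p,t)\mapsto\tau(p)$ on the footprint extends to a continuous map $\widetilde\tau:M\to\R^N$. Define
\begin{equation}\label{eq:sigma}
\si:=(t-\widetilde\tau,\ e)\;:\;M\longrightarrow W .
\end{equation}
The zero set of $\si$ is the graph of $\tau$, which we identify with $X$. Thus $(M,\si)$ is a global chart of dimension $d$ for $X$.

\begin{example}\rm
If $N=1$, then solving for $e$ identifies $M_1$ with $U_1\times(0,\infty)$. For $\tau\equiv1$ we obtain $\si(x,t)=\bigl(t-1,\,s_1(x)/\chi(t)\bigr)$. By Lemma~\ref{le:single}, its invariants are those of the given chart $s_1:U_1\to E_1$.
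\er
\end{example}

\section{From the global chart to the virtual fundamental class}\label{s:VFC}

\subsection{Uniqueness and cobordism invariance}\label{ss:inv}

We define the {\bf VMC} and the {\bf VFC} of $\Kk$ to be the invariants of the global chart \eqref{eq:sigma}. The next result completes the proof of Theorem~A.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item The VMC and VFC of an oriented weak Kuranishi atlas are independent of the choice of $\tau$, $M$ and $\widetilde\tau$, and are unchanged by adding idle indices.
\item Let $\Kk$ be an oriented weak Kuranishi cobordism of dimension $d+1$ on $Y$. Then $\p^0\Kk$ and $\p^1\Kk$ have the same VMC, and the classes $[\p^\al Y]^{\vir}_{\p^\al\Kk}$ for $\al=0,1$ have the same image in $\check H_d(Y;\Z)$.
\item Oriented concordant atlases on $X$ have the same VFC.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 1:} {\it The invariants are independent of $\tau$, $M$ and $\widetilde\tau$.}

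\smallskip
Linear interpolation between two extensions $\widetilde\tau$ does not move the zero set of $\si$. So by Lemma~\ref{le:single}~(ii) the invariants depend only on $\tau$ and $M$.

Now let $(\tau^0,M^0)$ and $(\tau^1,M^1)$ be two choices. The straight segments from $\tau^0$ and from $\tau^1$ to the componentwise maximum $\max(\tau^0,\tau^1)$ consist of admissible maps. So there is a path $(\tau^r)_{r\in[0,1]}$ of admissible maps from $\tau^0$ to $\tau^1$. Apply Lemma~\ref{le:cofinal} to $M^0,M^1$ and the union $Q$ of the graphs of all $\tau^r$. For the resulting thickening $M$, the pairs $(\tau^\al,M^\al)$ and $(\tau^\al,M)$ have the same invariants, since these depend only on a neighbourhood of $X$.

Finally, extend $(r,p,t)\mapsto\tau^r(p)$ continuously from $[0,1]\times\{e=0\}$ to $[0,1]\times M$. Then \eqref{eq:sigma} defines a homotopy with zero set $\{(r,p,\tau^r(p))\}\cong[0,1]\times X$, and Lemma~\ref{le:single}~(ii) applies.

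\MS\NI
{\bf Step 2:} {\it The invariants are unchanged by adding an idle index $i$.}

\smallskip
The new index multiplies each $M_J$ by $(-\infty,0)\times E_i$ and each $g_{JK}$ by the identity. Replace $P$ by $P\times(-2,-\frac12)\times\{|e_i|<1\}$, use the maximum norm on $E\oplus E_i$, and take $\tau_i\equiv-1$. For small $\eps$ the new global chart is then
$$
(\si,\ t_i+1,\ e_i)\;:\;M\times(-2,-\tfrac12)\times\{|e_i|<\eps\}\longrightarrow W\oplus\R\oplus E_i .
$$
By Lemma~\ref{le:single}~(iii) it has the same invariants as $(M,\si)$. This proves (i).

\MS\NI
{\bf Step 3:} {\it The invariants are preserved by cobordisms.}

\smallskip
Let $\Kk$ be a cobordism on $Y$. The maps $G_J$ do not depend on the collar coordinate, and the $\phi_{IJ}$ are products on the collars. Hence the $M_J$ are manifolds with collared boundary $\p^0M_J\sqcup\p^1M_J$, and the $g_{IJ}$ are products near the boundary, so that they are still open embeddings. Section~\ref{s:global} now applies without change and yields a global chart $(M,\si)$ for $Y$ with boundary $\p^0M\sqcup\p^1M$.

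Regard each $i$ with $F_i\cap\p^\al Y=\emptyset$ as an idle index of $\p^\al\Kk$. Then the $\p^\al M_J$ and the restrictions of the $g_{JK}$ are exactly the oriented thickened charts and gluing maps of $\p^\al\Kk$. Intersecting $P$ and $D$ with the boundary shows that $\p^\al M$ is a thickening of $\p^\al\Kk$. Its footprint is the part of the footprint of $M$ that lies over $\p^\al Y$, and $\tau|_{\p^\al Y}$ is admissible for $\p^\al\Kk$. So $(\p^\al M,\si)$ is a chart of the form \eqref{eq:sigma} for $\p^\al\Kk$. Thus (ii) follows from (i) and Lemma~\ref{le:single}~(i).

Part (iii) is the case $Y=[0,1]\times X$, in which the two inclusions of $X$ induce the same isomorphism in \v{C}ech homology.
\end{proof}

\subsection{Comparison with the perturbation construction}\label{ss:comp}

Let $\Kk$ be additive. The construction in \cite{MW} begins by replacing $\Kk$ with a tame shrinking, which is obtained by restricting the charts and coordinate changes to open subsets. This does not change our invariants, because a thickening and an admissible map for the shrinking are also a thickening and an admissible map for $\Kk$.

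For the shrunk atlas, \cite[\S6.3, \S7, \S8]{MW} provides the following; see in particular Definition~7.3.5, Proposition~7.3.7 and Theorems~8.2.2 and 8.2.5 there.
\begin{itemize}
\item[(a)] We have $\im\phi_{IJ}=s_J^{-1}(E_I)$. There is a metric space $|\Kk|$ with embeddings $\pi:U_I\to|\Kk|$ such that $\pi\circ\phi_{IJ}=\pi$, and these induce an embedding $X\subset|\Kk|$.
\item[(b)] Given an open neighbourhood $\Nn\subset|\Kk|$ of $X$, there are open sets $C_I\subset V_I\subset U_I$, with $C_I$ precompact in $V_I$, such that $X\subset\bigcup_I\pi(C_I)\subset\Nn$. If $x\in V_I$ and $x'\in V_J$ have $\pi(x)=\pi(x')$, then, up to exchanging them, $I\subset J$ and $x'=\phi_{IJ}(x)$.
\item[(c)] There are open neighbourhoods $B_{IJ}\subset V_J$ of $V_J\cap\phi_{IJ}(V_I\cap U_{IJ})$ such that, with all these sets fixed, there exist smooth perturbations $\nu=(\nu_J:V_J\to E_J)$ of arbitrarily small supremum norm $\|\nu\|$ with the following properties. We have $\nu_J\circ\phi_{IJ}=\nu_I$ wherever both sides are defined, and $\nu_J(B_{IJ})\subset E_I$. Each $s_J+\nu_J$ is transverse to $0$, and $\pi$ maps its zeros into $\bigcup_I\pi(C_I)$.
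\item[(d)] For the perturbations in (c), the zero sets of the $s_J+\nu_J$, oriented via $\rd(s_J+\nu_J)$, form an open cover of a closed oriented manifold $Z^\nu\subset\Nn$. The VMC of \cite{MW} is the cobordism class of $Z^\nu$. The VFC of \cite{MW} is the unique class in $\check H_d(X;\Q)$ whose image in $\check H_d(\Nn;\Q)$ is $[Z^\nu]$ for every $\Nn$. Neither depends on the choices made.
\end{itemize}

\begin{proof}[Proof of Theorem B]
Fix $\Nn$ and the sets in (b) and (c). We will show that for small $\nu$ the manifold $Z^\nu$ arises from a regularization of one of our global charts.

\MS\NI
{\bf Step 1:} {\it Choice of the global chart.}

\smallskip
Let $(\lambda_I)_{I\in\Ii}$ be a partition of unity on $X$ subordinate to the open sets $\psi_I(V_I\cap s_I^{-1}(0))$, and put $\tau_i:=\sum_{I\ni i}\lambda_I-\frac12$. By (b), the $I$ with $\lambda_I(p)>0$ form a chain. Hence
$$
I(p):=\{i\mid\tau_i(p)>0\}\quad\subset\quad J(p):=\{i\mid\tau_i(p)\ge0\}
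$$
are both members of this chain. In particular, $\tau$ is admissible. Extend $\tau$ to a continuous map $\ov\tau:|\Kk|\to\R^N$, and choose a thickening $M$ whose footprint contains the graph of $\tau$. The maps $(x,t,e)\mapsto\pi(x)$ descend to a continuous map $\pi:M\to|\Kk|$, and we take $\widetilde\tau:=\ov\tau\circ\pi$.

For $p\in X$ write $I=I(p)$ and $J=J(p)$. Then $(p,\tau(p))\in\Om_J$ and $\psi_J^{-1}(p)\in B_{IJ}$. So the gluing maps identify a neighbourhood $O_p$ of $p$ in $M$ with an open subset of $M_J$ on which $x\in B_{IJ}$ and $t_i>\frac12\tau_i(p)$ for $i\in I$.

The continuous map $(\pi,t,e):M\to|\Kk|\times W$ is locally injective, and it is injective on the compact set $X$. Hence it is injective on a neighbourhood of $X$. Choose a precompact open neighbourhood $O\subset\pi^{-1}(\Nn)$ of $X$ on which it is injective, and such that $\ov O\subset\bigcup_pO_p$. None of these choices depends on $\nu$.

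\MS\NI
{\bf Step 2:} {\it The perturbation $\nu$ can be absorbed into $e$.}

\smallskip
By additivity, $\nu_J(x)$ has components $\nu^i\in E_i$, where $\nu^i:=0$ for $i\notin J$. By (b) and (c) these depend only on $\pi(x)$. Define $\ov\nu:\bigcup_pO_p\to E$ by
$$
\ov\nu_i:=\nu^i/\chi(t_i)\ \text{ if } t_i>0,\qquad \ov\nu_i:=0\ \text{ if } t_i\le0 .
$$
This is a function of $(\pi,t)$. On $O_p$ we have $\nu^i=0$ for $i\notin I(p)$, while $\chi(t_i)$ has a positive lower bound for $i\in I(p)$. Therefore $\ov\nu$ is smooth, it satisfies $\sum_i\chi(t_i)\ov\nu_i=\nu_J(x)$, and on $\ov O$ it is bounded by a constant times $\|\nu\|$. Since $\si$ has no zeros on the compact set $\ov O\less O$, for small $\nu$ the linear homotopy from $\si$ to
$$
\si^\nu:=(t-\ov\tau\circ\pi,\ e+\ov\nu)
$$
has compact zero set in $O$. So $\si$ and $\si^\nu$ have the same regularizations over $O$.

On $O_p$, the substitution $e':=e+\ov\nu(x,t)$ gives
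$$
G_J\;=\;s_J(x)+\nu_J(x)-{\textstyle\sum_{i\in J}}\,\chi(t_i)\,e_i' .
$$
Since $s_J+\nu_J$ is transverse to $0$, so is $e':O\to E$. Let $M^\nu\subset O$ be the zero set of $e'$. The same formula shows that
$$
(\pi,t):M^\nu\longrightarrow Z^\nu\times\R^N
$$
is a local diffeomorphism. The substitution is a shear, and the derivative of $(G_J,e')$ in $(x,e')$ is block triangular with diagonal blocks $\rd(s_J+\nu_J)$ and $\id_E$. So the orientation of $(\rT M^\nu,\R^N)$ obtained via $\rd e'$ is the one that corresponds to $(\rT Z^\nu,0)$ via $\id_{\R^N}$. Finally, $(\pi,t)$ is injective on $M^\nu$, because there it determines $e=-\ov\nu$. We may thus regard $M^\nu$ as an open subset of $Z^\nu\times\R^N$.

\MS\NI
{\bf Step 3:} {\it For small $\nu$, the set $M^\nu$ contains the graph of $\ov\tau|_{Z^\nu}$.}

\smallskip
Otherwise there are perturbations $\nu^k$ with $\|\nu^k\|\to0$ and points $y_k\in Z^{\nu^k}$ with $(y_k,\ov\tau(y_k))\notin M^{\nu^k}$. By (b) and (c), after passing to a subsequence we have $y_k=\pi(x_k)$ for zeros $x_k\in C_H$ of $s_H+\nu^k_H$, where $H$ is fixed and $x_k\to x\in V_H$. Then $s_H(x)=0$. Put $p:=\psi_H(x)$, $J:=J(p)$ and $x':=\psi_J^{-1}(p)\in V_J$. By (b), there are two cases.
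\begin{itemize}
\item If $H\subset J$ and $x'=\phi_{HJ}(x)$, put $x_k':=\phi_{HJ}(x_k)$ for large $k$.
\item If $J\subset H$ and $x=\phi_{JH}(x')$, then $x_k\in B_{JH}$ for large $k$. Hence $s_H(x_k)=-\nu^k_H(x_k)\in E_J$, and by (a) we can put $x_k':=\phi_{JH}^{-1}(x_k)$.
\end{itemize}
In both cases $x_k'\to x'$, and for large $k$ the point $x_k'$ is a zero of $s_J+\nu^k_J$ with $\pi(x_k')=y_k$. With $t^k:=\ov\tau(y_k)$, the points $\bigl(x_k',t^k,-\ov\nu^k(x_k',t^k)\bigr)$ are zeros of $G_J$ that converge to $(x',\tau(p),0)$. So they eventually lie in $O_p\cap O$, and hence in $M^{\nu^k}$. This is a contradiction.

\MS\NI
{\bf Step 4:} {\it The invariants agree.}

\smallskip
By Step~2 and Lemma~\ref{le:single}~(iii), the VMC of $\Kk$ and the image of its VFC in $H_d(O;\Z)$ can be computed from the map $t-\ov\tau\circ\pi$ on $M^\nu$. Let $\tau':Z^\nu\to\R^N$ be smooth and uniformly close to $\ov\tau$. By Step~3, $t-\tau'\circ\pi$ is a regularization of this map. Its zero set is the graph of $\tau'$, which $\pi$ maps diffeomorphically onto $Z^\nu$, preserving orientations. So our VMC is the cobordism class of $Z^\nu$. Since $\pi:O\to\Nn$ restricts to the inclusion of $X$, our VFC maps to $[Z^\nu]\in\check H_d(\Nn;\Q)$. As $\Nn$ was arbitrary, Theorem~B follows from~(d).
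\end{proof}

\end{document}
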